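\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\title{Optimal Auctions with Resale for Any Number of Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller auctions one good to bidders whose values are independent but not identically distributed. The winner may resell by any mechanism he likes, and so may the next winner. Can the seller still earn the revenue of Myerson's optimal auction?

Zheng (2002) showed that with two bidders she can, under monotonicity conditions. With three or more bidders his construction covers only special cases: on a common support, all bidders but one must be identically distributed.

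We prove that Myerson's revenue is attainable with any number of bidders whenever hazard rates are nondecreasing and densities are nonincreasing. No condition links one bidder's distribution to another's. The mechanism is a clock auction with rounds of cheap talk, in which bidders announce random lower bounds on their values. The announcements raise all virtual values by the same amount. Each reseller therefore ranks his customers as the original seller did, and he finds it optimal to continue her auction. The construction extends to heavy-tailed families such as Pareto distributions.

We also prove that neither hypothesis can simply be dropped. Without either one, resale can strictly reduce the optimal revenue, even with two regular bidders and a winner who holds all the bargaining power.
\end{abstract}

\section{Introduction}\label{secIntro}

A revenue-maximizing auction plays favorites. It handicaps bidders who are expected to have high values, and so it sometimes awards the good to a bidder who values it less than a rival does~\cite{Myerson}. That winner has every reason to approach the rival the next morning. Sellers of land, art, and licenses can seldom stop him. This raises a basic question: \emph{when} does the inability to prohibit resale cost the seller anything, and \emph{how} should she sell?

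Zheng~\cite{Zheng} posed this question in a game where each successive owner designs the next sale. His insight was that the seller can put resale to work. She sells to a weak bidder more often than Myerson would, in such a way that this bidder's own monopoly pricing carries the good to its Myerson destination.

With three or more bidders, the reseller must also choose among customers, and he need not rank them as the seller does. Zheng dealt with this by assuming two further conditions, Transitivity and Invariance. Mylovanov and Tr\"oger~\cite{MTnote,MT} showed how demanding the resulting hypotheses are. Two bidders' distributions and the supports of the others determine the entire profile. If the supports coincide, all distributions but one must be identical. Even three exponential bidders with different means are out of reach.

We show that no such relation among the distributions is needed. The seller can bring the reseller's ranking into line with her own by letting his future customers talk before he buys.

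\subsection{Outline of Contributions}

Section~\ref{secExamples} presents the difficulty and its resolution for exponential bidders. Section~\ref{secLit} discusses earlier work, and Section~\ref{secModel} defines the game.

Section~\ref{secPositive} proves our main result, Theorem~\ref{thmMain}. If every bidder has a nondecreasing hazard rate and a nonincreasing density, the resale game has a perfect Bayesian equilibrium with Myerson's allocation and revenue. The number of bidders and their supports are arbitrary, and the bidders need not be ordered by strength. Any combination of uniform, exponential, and half-normal bidders qualifies. The auction is explicit, it takes at most as many rounds as there are bidders, and only the winner pays. Theorem~\ref{thmGeneral} weakens the hypotheses further.

Section~\ref{secNegative} shows that regularity alone is not enough. Theorem~\ref{thmNegative} gives two environments, each satisfying one of the two hypotheses, in which the seller's revenue is bounded away from Myerson's over all mechanisms, disclosure policies, and equilibria.

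\section{Examples}\label{secExamples}

Throughout this section, bidder $j$ has an exponentially distributed value $v_j$ with mean $j$. His virtual value is $z_j=v_j-j$. Myerson's auction awards the good to the bidder with the highest virtual value, provided it is nonnegative.

\subsection{Two Bidders: Truncation Works}

With bidders 1 and 2, the good should end up with bidder 1 when $v_1\ge1$ and $v_2<v_1+1$. If the seller simply gives it to him in that event, he will offer it to bidder 2 at a price between $v_1$ and $v_1+1$. The allocation is undone.

Zheng's remedy is to let a bidder 1 with $v_1\ge 1$ win whenever $v_2\le v_1+1+2\ln2$. The winner then faces a truncated exponential distribution, and his monopoly price is exactly $v_1+1$. Resale now produces Myerson's allocation.

\subsection{Three Bidders: Truncation Fails}

Add bidder 3. To induce the correct reserve price for him, the seller must truncate his distribution at $v_1+2+3\ln3$. Under the truncated beliefs, the reseller assigns bidder $k\in\{2,3\}$ the virtual value
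\[
z_k+e^{(z_k-z_1)/k}.
\]
The two distortions differ. At $(v_1,v_2,v_3)=(1,3,4.1)$, the seller wants bidder 3 to have the good, since $z_3=1.1$ and $z_2=1$. The reseller computes $2.54$ for bidder 3 and $2.65$ for bidder 2, so he prefers bidder 2. Invariance assumes such disagreements away.

\subsection{Three Bidders: Cheap Talk Works}

Suppose instead that bidder 1 states his value, and that bidders 2 and 3 then each announce a \emph{floor}: ``My value is at least $\beta_k$.'' They choose
\[
\beta_2=\max\{0,v_2-E_2\},\qquad \beta_3=\max\{0,v_3-E_3\},
\]
where $E_2$ and $E_3$ are private exponential draws with means 2 and 6. By Bayes' rule, $v_2-\beta_2$ is now exponential with mean 1, and $v_3-\beta_3$ is exponential with mean 2. Both virtual values have risen by exactly 1.

Bidder 1 wins if $v_1-1\ge\max\{0,\beta_2-2,\beta_3-3\}$. As Table~\ref{tabShift} shows, he then ranks the three possible consumers just as the seller does. In the next round bidder 2 states his value, and bidder 3 raises his floor so that his virtual value goes up by 1 again. This round is run by bidder 1 if he won, and by the seller otherwise.

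\begin{table}[h!]
\centering
\begin{tabular}{|l|c c c|}
\hline
Owner & Bidder 1 consumes & Bidder 2 consumes & Bidder 3 consumes\\
\hline
Seller & $v_1-1$ & $v_2-2$ & $v_3-3$\\
Bidder 1 & $v_1$ & $v_2-1$ & $v_3-2$\\
Bidder 2 & -- & $v_2$ & $v_3-1$\\
\hline
\end{tabular}
\caption{Each owner's virtual surplus, under the beliefs held on acquiring the good. The rows differ by constants.}
\label{tabShift}
\end{table}

Why would a bidder ever admit to a high floor? A floor only affects who runs the next round. Bidder 3 can eventually buy at the price $3+\max\{0,z_1,z_2\}$ whoever the owner is, so he is indifferent among all his announcements. We will arrange the same indifference in general.

\section{Relation to Previous Literature}\label{secLit}

The closest work is that of Zheng~\cite{Zheng}. We take from it the game of successive owners and the plan of reaching Myerson's allocation through a chain of sales, each optimal for the reseller who runs it. Zheng's two-bidder theorem assumes monotone hazard rates, a ranking of the bidders (Uniform Bias), and a condition called Resale Monotonicity. His many-bidder theorem adds Transitivity and Invariance. Mylovanov and Tr\"oger~\cite{MTnote,MT} characterize the profiles that satisfy these conditions. Our construction replaces Zheng's truncations by random reweightings, which can be tuned separately for each bidder.

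Lebrun~\cite{Lebrun12} implements Myerson's allocation through a second-price auction with two bidders, under more general assumptions than Zheng's. He also does so through an English auction in a special class of asymmetric many-bidder models. The use of bidders' own randomization to shape a reseller's beliefs appears in his work~\cite{Lebrun10,Lebrun12}. The existing two-bidder results allow some increasing densities that our theorems do not cover. Our advance on the positive side concerns three or more bidders.

Other papers find that resale is costly when the aftermarket works differently. Calzolari and Pavan~\cite{CP} treat disclosure as an instrument for influencing resale. They, and Zhang and Wang~\cite{ZW}, study models where the winner need not hold all the bargaining power. Carroll and Segal~\cite{CS} consider worst-case resale procedures with information leakage, and show that an auction of Ausubel and Cramton~\cite{AC} is then optimal. In Theorem~\ref{thmNegative} the winner has all the bargaining power and nothing leaks. We know of no earlier proof of a revenue loss for regular bidders in that setting.

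Further afield, Dworczak~\cite{Dworczak} studies disclosure rules that can be implemented regardless of the aftermarket. Garratt and Tr\"oger~\cite{GT} and Hafalir and Krishna~\cite{HK} analyze standard auctions followed by resale. The idea of splitting a distribution into segments with prescribed virtual values is familiar from Bergemann, Brooks, and Morris~\cite{BBM}. Here the segments must be chosen voluntarily by the bidders, and they must remain suitable for further splitting by later owners.

\section{Model and Solution Concept}\label{secModel}

A seller has one good, which she values at zero. There are $n$ bidders with independent private values. Bidder $j$'s value has distribution $F_j$ on $T_j=[a_j,b_j)$, where $0\le a_j<b_j\le\infty$. It has a finite mean and a density $f_j$ that is positive and continuous on $T_j$. Write
\[
\lambda_j(v)=\frac{1-F_j(v)}{f_j(v)},\qquad \varphi_j(v)=v-\lambda_j(v)
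\]
for the inverse hazard rate and the virtual value. We assume throughout that bidders are \emph{regular}, meaning that each $\varphi_j$ is strictly increasing. Myerson's revenue is
\[
\Rev=\ee\max\{0,\varphi_1(v_1),\dots,\varphi_n(v_n)\}.
\]
Since $\ee[\varphi_j(v_j)\mid v_j\ge v]=v$, the range of $\varphi_j$ is $[\varphi_j(a_j),b_j)$. Let $x_j$ be its inverse, extended to $\rr$ by the value $a_j$ below this range and $b_j$ above it. We write $y^+=\max\{y,0\}$, and we omit terms indexed by an empty set from maxima.

The \emph{resale game} begins with the seller as owner. A bidder is \emph{remaining} if he has not yet owned the good.
\begin{enumerate}
\item The owner publicly commits to a mechanism. This is a game with finitely many stages, played by the remaining bidders. It determines a winner (or none), transfers between the bidders and the owner, and what each bidder observes. It may be random, but it cannot condition on later sales.
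\item The mechanism is played. Any bidder may refuse to take part, in which case he neither wins nor pays in that mechanism.
\item If nobody wins, the owner consumes the good and the game ends. Otherwise the owner leaves the game, the winner becomes the owner, and play returns to step 1.
\end{enumerate}
Players are risk neutral, utilities are quasilinear, and there is no discounting.

Our solution concept is perfect Bayesian equilibrium. We require optimal play by every type at every history, including histories that follow the player's own deviations. Some mechanisms, such as ``name the largest integer,'' have no continuation equilibrium. As is customary, owners choose among those that have one. Our positive result holds whichever continuation equilibrium follows a deviation to an unexpected mechanism.

We will use Myerson's accounting identity~\cite{Myerson}, which resale does not disturb.

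\begin{lemma}\label{lemMyerson}
Suppose the remaining bidders' values are commonly believed to be independent. Suppose each is either known, or has a finite mean and a positive continuous density on an interval containing its lower endpoint. Let $\tilde\varphi_k$ be bidder $k$'s virtual value under these beliefs, taken to be his value if it is known. In any continuation equilibrium of any mechanism, an owner with value $t$ expects
\begin{equation}\label{eqMyerson}
\ee\Big[tQ_0+\sum_k\tilde\varphi_kQ_k\Big]-\sum_k\underline U_k\ \le\ \ee\max\Big\{t,\max_k\tilde\varphi_k\Big\}.
\end{equation}
Here $Q_0$ and $Q_k$ are the probabilities, given the values, that the owner and bidder $k$ ultimately consume the good, and $\underline U_k\ge0$ is the continuation payoff of $k$'s lowest type.
\end{lemma}

\begin{proof}
Let $U_k(v)$ and $q_k(v)$ be the continuation payoff and consumption probability of type $v$. One type can copy another for the rest of the game, so $U_k(v)\ge U_k(v')+(v-v')q_k(v')$. It follows that
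\begin{equation}\label{eqEnvelope}
U_k(v)-U_k(v')=\int_{v'}^vq_k(y)\,dy.
\end{equation}
By Fubini's theorem, $\ee U_k=\underline U_k+\ee[(v_k-\tilde\varphi_k)Q_k]$. This is trivially true for a known value as well. Transfers sum to zero, so the owner expects $\ee[tQ_0+\sum_kv_kQ_k]-\sum_k\ee U_k$, which is the left side of~\eqref{eqMyerson}. Finally, $\underline U_k\ge0$ because a bidder can refuse every mechanism.
\end{proof}

\section{A Possibility Theorem for Any Number of Bidders}\label{secPositive}

Our main theorem places two conditions on each bidder separately.

\begin{theorem}\label{thmMain}
Suppose every bidder has a nondecreasing hazard rate and a nonincreasing density. Then the resale game has a perfect Bayesian equilibrium in which the final allocation is Myerson's and the seller's expected revenue is $\Rev$.
\end{theorem}

We prove a more general statement. Call bidder $e$ \emph{weakest} if $x_j(\varphi_e(v))\ge v$ for all $j$ and all $v\in T_e$. In words, no bidder can overtake his virtual value while having a lower value. A weakest bidder need not exist.

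\begin{theorem}\label{thmGeneral}
The conclusion of Theorem~\ref{thmMain} holds whenever there is a continuous nondecreasing function $\gamma:\rr\to(0,\infty)$ such that:
\begin{enumerate}[(i)]
\item $\ell_j(v):=\lambda_j(v)/\gamma(\varphi_j(v))$ is nonincreasing for every bidder $j$;
\item $g_j(v):=\gamma(\varphi_j(v))f_j(v)$ is nonincreasing for every bidder $j$, with the possible exception of one weakest bidder.
\end{enumerate}
\end{theorem}

Theorem~\ref{thmMain} is the case $\gamma\equiv1$. For another case, take Pareto bidders with $1-F_j(v)=(a_j/v)^{\alpha_j}$, for arbitrary $a_j>0$ and $\alpha_j>1$, and let $\gamma(z)=\max\{z,\min_j\varphi_j(a_j)\}$. Then $\ell_j$ is constant and $g_j$ is proportional to $v^{-\alpha_j}$.

We call the exceptional bidder in (ii), if there is one, \emph{exempt}, and we denote him by $e$. On a first reading, one may take $\gamma\equiv1$ and ignore him. For $s\ge0$ define
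\[
\psi_s(z)=z+s\gamma(z).
\]
This is an increasing bijection of $\rr$, it is nondecreasing in $s$, and
\begin{equation}\label{eqLevel}
v=\psi_{\ell_j(v)}(\varphi_j(v))\qquad\text{for all }v\in T_j.
\end{equation}

The proof runs a clock $s$ upward from zero. Cheap talk maintains beliefs under which every bidder whose value is still private has virtual value $\psi_s(\varphi_k(v_k))$. Bidder $j$ stops the clock at $s=\ell_j(v_j)$. By~\eqref{eqLevel}, this is the moment when his own value is $\psi_s(\varphi_j(v_j))$. If he becomes the owner then, he ranks all possible consumers, himself included, by their original virtual values. We first construct the talk, then the auction, and then check incentives.

\subsection{Shifting Virtual Values}

Fix a bidder who is not exempt, and drop his index. Let $\nu$ be the Stieltjes measure of the continuous nondecreasing function $-\log g$, so that $dg=-g\,d\nu$. For $s\ge0$ and $\beta\in T$ with $\ell(\beta)>s$, let
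\[
I(s,\beta)=\{v\in T: v\ge\beta,\ \ell(v)>s\}.
\]
This is an interval of the form $[\beta,\bar v)$. For $v$ in this interval, put
\[
\rho_s(\beta,v)=\exp\Big(-\int_\beta^v\frac{s}{\ell(y)-s}\,d\nu(y)\Big)\in(0,1].
\]
Let $\mu(s,\beta)$ be the distribution on $I(s,\beta)$ with density proportional to $\rho_s(\beta,v)f(v)$. It has a finite mean, and $\mu(0,a)=F$.

\begin{lemma}\label{lemTalk}
The distributions $\mu(s,\beta)$ have the following properties.
\begin{enumerate}[(a)]
\item The virtual value of $v$ under $\mu(s,\beta)$ is $\psi_s(\varphi(v))$.
\item Let $s\le s'<\ell(\beta)$, and draw $v$ from $\mu(s,\beta)$ conditioned on $\ell(v)>s'$. Then draw $\beta'\in[\beta,v]$ according to
\begin{equation}\label{eqKernel}
\Pr[\beta'\le y\mid v]=K(y,v):=\frac{\rho_{s'}(y,v)}{\rho_s(y,v)},\qquad \beta\le y\le v.
\end{equation}
Conditional on $\beta'$, the distribution of $v$ is $\mu(s',\beta')$.
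\end{enumerate}
\end{lemma}

\begin{proof}
For (a), abbreviate $\rho=\rho_s(\beta,\cdot)$. Since $\ell g=1-F$, we may define
\[
H=(\ell-s)g\rho=(1-F-sg)\rho.
\]
Both $1-F-sg$ and $\rho$ are continuous and locally of bounded variation. The product rule gives
\[
dH=\rho\,(-f\,dv+sg\,d\nu)-(\ell-s)g\rho\,\frac{s}{\ell-s}\,d\nu=-\rho f\,dv.
\]
Moreover, $H(v)\to0$ as $v\uparrow\bar v$. If $\bar v<b$, this is because $\ell(v)\to s$. If $\bar v=b$, it is because $0\le H\le1-F$. Hence $H(v)=\int_v^{\bar v}\rho f$. The inverse hazard rate of $\mu(s,\beta)$ is therefore $H/(\rho f)=\lambda-s\gamma(\varphi)$, which proves (a).

For (b), note that $s/(\ell-s)$ increases with $s$. So $K(\cdot,v)$ is continuous and nondecreasing with $K(v,v)=1$, and~\eqref{eqKernel} defines a distribution, with an atom at $\beta$. Let $\eta$ be the measure on $I(s',\beta)$ with $\eta([\beta,y])=1/K(\beta,y)$. It does not depend on $v$. Since $K(y,v)=K(\beta,v)/K(\beta,y)$, the law of $\beta'$ given $v$ is $K(\beta,v)\one_{y\le v}\,\eta(dy)$. The joint law of $(v,\beta')$ is thus proportional to
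\[
\rho_s(\beta,v)f(v)K(\beta,v)\one_{y\le v}\,dv\,\eta(dy)
=\Big(\rho_{s'}(y,v)f(v)\one_{y\le v}\,dv\Big)\,\rho_{s'}(\beta,y)\,\eta(dy)
\]
on $\{\ell(v)>s'\}$. For fixed $y$, the factor in parentheses is proportional to $\mu(s',y)$.
\end{proof}

\subsection{The Auction}\label{subAuction}

A \emph{state} consists of a clock level $s\ge0$ and a partition of the remaining bidders into \emph{active} bidders $N$ and \emph{retired} bidders $L$. Each $k\in N$ has a floor $\beta_k\in T_k$ with $\ell_k(\beta_k)>s$, and each $k\in L$ has a published value $u_k\in T_k$. The initial state has $s=0$, all bidders active, and $\beta_k=a_k$.

Each state carries independent beliefs. In the initial state they are the priors. In every later state, a retired bidder is believed to have value $u_k$, an active exempt bidder to have value $\beta_e$, and any other active bidder to have distribution $\mu_k(s,\beta_k)$. Call a bidder \emph{known} if the belief about him is a point mass. Let $\kappa$ be the largest known value, or $0$ if there is none.

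A \emph{reserve} $r\in\rr$ is measured in units of virtual value. It is \emph{admissible} if $u_k\le\psi_s(r)$ for all $k\in L$. Prices will be built from the nondecreasing functions
\[
c_j^s(y)=\max\{x_j(y),\psi_s(y)\}.
\]

Given a state $\omega$ and an admissible reserve $r$, the auction $\mathcal A(\omega,r)$ invites the active bidders. If any of them refuses, the owner keeps the good. Otherwise it proceeds in rounds, as follows.

\begin{enumerate}
\item\label{stepStop} Each active bidder $j$ privately writes a report $u_j\in T_j$. His \emph{stopping level} is $\max\{s,\ell_j(u_j)\}$. The clock moves to the lowest stopping level $s'$. The bidders with that stopping level, who form the set $D$, \emph{stop}. Their reports are published, and each receives the \emph{score} $z_j=\psi_{s'}^{-1}(u_j)$. The other bidders \emph{continue}, and their reports are discarded.\footnote{This step describes an ascending clock that any bidder may halt by naming a value. Discarded reports are the only private actions in the auction. They affect neither later payoffs nor a bidder's beliefs about the others.}
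\item\label{stepTalk} The continuing bidders simultaneously and publicly announce new floors. Bidder $k$ may name any $\beta_k'\in T_k$ with $\ell_k(\beta_k')>s'$, whether or not it is true.
\item\label{stepWin} The \emph{leader} $i$ is the member of $D$ with the highest score, with ties broken by index. He wins if $z_i\ge r$ and $z_i\ge\varphi_k(\beta_k')$ for all $k\in N\setminus D$. Members of $D$ who do not win retire. This defines a new state $\omega'$, with level $s'$ and active set $N\setminus D$. Put $r'=\max\{r,z_i\}$.
\item\label{stepPay} If $i$ wins, the auction ends and he pays $\ee_{\omega'}[c_i^{s'}(Y_i')]$. The expectation is under the beliefs of $\omega'$, and for any $j\in N$ we write
\[
Y_j'=\max\Big\{r,\ \max_{k\in D\setminus\{j\}}z_k,\ \max_{k\in N\setminus(D\cup\{j\})}\varphi_k(v_k)\Big\}.
\]
If $i$ does not win, the next round starts from $(\omega',r')$. When no active bidder is left, the owner keeps the good.
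\end{enumerate}

The reserve $r'$ is admissible in $\omega'$. Indeed, previously retired bidders have $u_k\le\psi_s(r)\le\psi_{s'}(r')$, and newly retired bidders have $u_k=\psi_{s'}(z_k)\le\psi_{s'}(r')$.

The next lemma records how the two terms in $c_j^s$ cross.

\begin{lemma}\label{lemCross}
Let $t\in T_j$ and $s\ge0$. Put $\sigma=\max\{s,\ell_j(t)\}$ and $z=\psi_\sigma^{-1}(t)$. For every $s'\in[s,\sigma]$:
\begin{enumerate}[(a)]
\item if $y\le z$, then $c_j^{s'}(y)=c_j^s(y)\le t$;
\item if $y\ge z$, then $c_j^{s'}(y)\ge t$ and $c_j^\sigma(y)=\psi_\sigma(y)$.
\end{enumerate}
In particular, $(t-c_j^{s'}(y))^+=(t-c_j^s(y))^+$ for all $y$.
\end{lemma}

\begin{proof}
Drop the index $j$. By~\eqref{eqLevel}, $z\le\varphi(t)$, with equality if $\sigma=\ell(t)$.

Let $y\le z$. Then $x(y)\le t$ and $\psi_{s'}(y)\le\psi_\sigma(z)=t$. This proves (a) if $\sigma=s$. Otherwise $\sigma=\ell(t)$. The value $v=x(y)$ then satisfies $y\le\varphi(v)$ and $\ell(v)\ge\sigma$. So $\psi_\sigma(y)\le v$ by~\eqref{eqLevel}, and $c^{s'}(y)=x(y)$ for all $s'\le\sigma$.

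Let $y\ge z$. If $\sigma=s$ then $\psi_s(y)\ge t$, and otherwise $x(y)\ge x(z)=t$. Either way $c^{s'}(y)\ge t$. It remains to show that $x(y)\le\psi_\sigma(y)$. If $y\le\varphi(t)$, then $x(y)\le t\le\psi_\sigma(y)$. If $\varphi(t)<y<b$, then $\ell(x(y))\le\sigma$ and~\eqref{eqLevel} applies. If $y\ge b$, then $x(y)=b\le y\le\psi_\sigma(y)$.
\end{proof}

Applied to the winner's report, the lemma shows that $0\le c_i^{s'}(Y_i')\le\max\{u_i,\max_{k\in N\setminus D}v_k\}$ under the beliefs of $\omega'$. So the price in step~\ref{stepPay} is nonnegative and finite.

\subsection{Strategies and Beliefs}

\textbf{Bidders.} Every invited bidder takes part and reports his true value in step~\ref{stepStop}. Published reports are believed. A continuing bidder $k$ is believed to have his previous distribution conditioned on $\ell_k(v_k)>s'$.

Off the equilibrium path this event may be impossible, namely when $\ell_k(\beta_k)\le s'$. In that case we first reset $\beta_k$ to $a_k$, both in the beliefs and in $k$'s strategy. Conditioning is then possible, because $k$'s discarded report shows that $\ell_k(a_k)>s'$.

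In step~\ref{stepTalk}, a non-exempt bidder with $v_k\in I_k(s',\beta_k)$ draws his floor from~\eqref{eqKernel}. An exempt bidder with $\ell_e(v_e)>s'$ announces his value. Any other type announces $\beta_k$. After any announcements, beliefs are those of $\omega'$.

These beliefs obey Bayes' rule wherever it applies. Given the published reports, step~\ref{stepStop} reveals only the product event that $\ell_k(v_k)>s'$ for all continuing $k$. The floors are then drawn independently, and Lemma~\ref{lemTalk}(b) gives the posteriors. The same reasoning applies to a deviating bidder's beliefs about the others.

\medskip\noindent\textbf{Owners.} For a state $\omega$, define
\[
Z=\max_{k\in N}\varphi_k(v_k),\qquad M_\omega(t)=\ee_\omega\max\{t,\kappa,\psi_s(Z)\}.
\]
An owner whose true value is $t\ge\kappa$ runs $\mathcal A(\omega,r_t)$, where
\[
r_t=\max\Big\{\psi_s^{-1}(t),\ \max_{k\in N}\varphi_k(\beta_k)\Big\}.
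\]
This reserve is admissible because $\psi_s(r_t)\ge t\ge\kappa$.

The case $t<\kappa$ will arise only after a deviation. Such an owner offers the good at the price $M_\omega(\kappa)$ to a bidder with known value $\kappa$, and keeps it if the offer is refused. Let $\omega^-$ be the state with that bidder deleted. The bidder accepts if and only if his true value $t'$ satisfies $M_{\omega^-}(t')\ge M_\omega(\kappa)$, and he then becomes the owner in state $\omega^-$.

An owner's choice of mechanism does not change beliefs about the bidders. After any mechanism other than these auctions and offers, fix an arbitrary continuation equilibrium.

\subsection{Incentives}

The following proposition bounds the payoff from every continuation strategy. It therefore covers compound deviations, such as underbidding in order to buy later, or overbidding and then reselling by a different mechanism.

\begin{proposition}\label{proValues}
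Fix a state $\omega$. Evaluate each player's payoff assuming that the others have values drawn from the beliefs of $\omega$ and follow the prescribed strategies.
\begin{enumerate}[(A)]
\item Consider a round starting from $(\omega,r)$, with $r$ admissible. The prescribed strategies are sequentially rational from then on. Retired bidders get zero. An active bidder $j$ with any true value $t\in T_j$ gets
\begin{equation}\label{eqValue}
\ee_\omega\big[(t-c_j^s(Y_j))^+\big],\qquad\text{where }Y_j=\max\Big\{r,\max_{k\in N\setminus\{j\}}\varphi_k(v_k)\Big\}.
\end{equation}
When all values are drawn from the beliefs, the good is ultimately consumed by an active bidder with the highest $\varphi_k(v_k)$ if $Z\ge r$, and by the current owner otherwise.
\item An owner with any value $t\ge0$ who is choosing a mechanism in state $\omega$ gets $M_\omega(t)$ from the prescribed choice. No mechanism gives more.
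\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $2|N|+|L|$, proving (A) before (B) in each state. This quantity falls with every round and every accepted offer. Claim (A) is trivial if $N$ is empty, so assume it is not.

We first analyze the situation after step~\ref{stepStop}, for arbitrary $s'$, $D$, and published reports, on or off the equilibrium path. Let $\kappa'$ and $Z'$ denote $\kappa$ and $Z$ in the state $\omega'$.

\medskip\noindent\textbf{A truthful winner continues the auction.} Suppose the leader $i$ wins and his value is $u_i$. Then $r'=z_i$ and $u_i=\psi_{s'}(r')$. By admissibility, $u_i$ is at least the published value of every retired bidder. If the exempt bidder is still active, then
\[
\beta_e'\le x_i(\varphi_e(\beta_e'))\le x_i(z_i)\le u_i.
\]
These inequalities hold because $e$ is weakest, because $i$ won, and by Lemma~\ref{lemCross}(a), respectively. Thus $u_i\ge\kappa'$. Since also $z_i\ge\varphi_k(\beta_k')$ for all active $k$, the winner chooses $\mathcal A(\omega',r')$.

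Consequently, every bidder other than the leader expects the next round to start from $(\omega',r')$, \emph{whether or not the leader wins}. By induction, retired bidders get zero.

\medskip\noindent\textbf{Continuing bidders.} Let $j\notin D$ have value $t$. After the floors are announced, induction shows that his optimal continuation payoff is
\begin{equation}\label{eqNext}
\ee_{\omega'}\big[(t-c_j^{s'}(Y_j'))^+\big],
\end{equation}
and that the prescribed strategy attains it. Neither $Y_j'$ nor the beliefs about the other bidders depend on his own floor. So every floor is optimal, including the prescribed random one.

\medskip\noindent\textbf{Stopping bidders.} Let $j\in D$ have value $t$. We claim that he gets at most~\eqref{eqNext}, with equality if $u_j=t$.

Suppose he does not win. He gets zero, which gives the inequality. Either another score is at least $z_j$, or $r>z_j$, or some continuing bidder has $\varphi_k(v_k)\ge\varphi_k(\beta_k')>z_j$. In each case $Y_j'\ge z_j$. So if $u_j=t$, then~\eqref{eqNext} is zero by Lemma~\ref{lemCross}(b).

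Suppose he wins, and write $C=c_j^{s'}(Y_j')$. By (B) in the state $\omega'$, his optimal payoff net of the price is
\begin{equation}\label{eqWinner}
\ee_{\omega'}\big[\max\{t,\kappa',\psi_{s'}(Z')\}-C\big].
\end{equation}
We have $\psi_{s'}(Z')\le\psi_{s'}(Y_j')\le C$. We also have $\kappa'\le C$. Indeed, a previously retired bidder has $u_k\le\psi_s(r)\le C$, a newly retired bidder has $u_k=\psi_{s'}(z_k)\le C$, and an active exempt bidder has $\beta_e'\le x_j(\varphi_e(\beta_e'))\le x_j(Y_j')\le C$. So the integrand in~\eqref{eqWinner} is at most $(t-C)^+$.

Now let $u_j=t$, so that $\kappa'\le t$ as shown above. If $Y_j'\le z_j$, then $\psi_{s'}(Z')\le C\le t$ by Lemma~\ref{lemCross}(a), and the integrand equals $t-C\ge 0$. If $Y_j'>z_j$, then $Y_j'=Z'$ because $j$ won. Lemma~\ref{lemCross}(b) gives $C=\psi_{s'}(Z')\ge t$, and the integrand is zero. In both cases it equals $(t-C)^+$. This proves the claim.

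\medskip\noindent\textbf{Reports.} Return to the start of the round, and fix any report by $j$. Every other active bidder has $\ell_k(v_k)>s$ and reports truthfully. If he stops, his score is $\varphi_k(v_k)$ by~\eqref{eqLevel}. Hence $Y_j'=Y_j$. Since $c_j^{s'}\ge c_j^s$, averaging~\eqref{eqNext} over the outcomes of the round shows that $j$ gets at most~\eqref{eqValue}.

If $j$ reports $t$, he gets exactly~\eqref{eqNext}, and $s\le s'\le\max\{s,\ell_j(t)\}$. By the last sentence of Lemma~\ref{lemCross}, the average is then exactly~\eqref{eqValue}. So a truthful report is optimal for every type. Taking part in the auction is also optimal, since~\eqref{eqValue} is nonnegative and refusal yields zero.

\medskip\noindent\textbf{The final allocation.} Under the prescribed play, the leader has the highest virtual value in $D$. If he wins, then $z_i\ge r$. By induction he consumes the good unless $Z'\ge z_i$, in which case the best continuing bidder does. If he does not win, then either $z_i<r=r'$, or some continuing bidder has a virtual value above $z_i$. In both cases, applying the allocation rule in (A) to $(\omega',r')$ gives the same result as applying it to $(\omega,r)$. This completes (A).

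\medskip\noindent\textbf{Owners.} Under the beliefs of $\omega$, a known bidder has value at most $\kappa$. Every other bidder has virtual value $\psi_s(\varphi_k(v_k))$. This follows from Lemma~\ref{lemTalk}(a), and it is immediate in the initial state. By Lemma~\ref{lemMyerson}, no mechanism gives the owner more than $M_\omega(t)$.

Suppose $t\ge\kappa$. By (A), the prescribed play of $\mathcal A(\omega,r_t)$ is an equilibrium. Retired bidders get zero. So does the lowest type $\beta_k$ of each active bidder, because $c_k^s(Y_k)\ge x_k(r_t)\ge\beta_k$. An exempt bidder who is active and known never consumes the good, because
\[
\psi_s(\varphi_e(\beta_e))<\beta_e\le\kappa\le\psi_s(r_t).
\]
Finally, $Z\ge\max_{k\in N}\varphi_k(\beta_k)$ always, so $Z\ge r_t$ if and only if $\psi_s(Z)\ge t$. By the allocation rule in (A), the left side of~\eqref{eqMyerson} equals $\ee_\omega\max\{t,\psi_s(Z)\}=M_\omega(t)$.

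Suppose $t<\kappa$. By (B) in the state $\omega^-$, the prescribed response to the owner's offer is optimal. Deleting the recipient removes from the maximum defining $M_\omega(\kappa)$ only terms that are at most $\kappa$. Hence $M_{\omega^-}(\kappa)=M_\omega(\kappa)$, and a recipient with value $\kappa$ accepts. The owner gets $M_\omega(\kappa)=M_\omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
By Proposition~\ref{proValues}, the prescribed strategies and beliefs form a perfect Bayesian equilibrium. In the initial state, $s=\kappa=0$ and $\psi_0$ is the identity. The seller has $t=0$, so (B) gives her $\ee\max\{0,Z\}=\Rev$. Since $Z\ge r_0$ exactly when $Z\ge0$, (A) gives Myerson's allocation.
\end{proof}

\section{Settings Where Resale Is Costly}\label{secNegative}

We now show that each hypothesis of Theorem~\ref{thmMain} guards against a real obstacle, which no other mechanism avoids.

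\begin{theorem}\label{thmNegative}
There are environments with two regular bidders in which the supremum of the seller's revenue, over all mechanisms and continuation equilibria, is strictly below $\Rev$. This can happen (a) when both hazard rates are nondecreasing, and (b) when both densities are nonincreasing.
\end{theorem}

In both examples, Myerson's allocation requires a wide range of types of the weak bidder to give up the good to exactly the same types of the strong bidder. A reseller with a low value is tempted to cut his price, and one with a high value is tempted to raise it. Both can be deterred only if resale prices often exceed the Myerson cutoff. But then the strong bidder gains by imitating a higher type and declining the resale offer.

\subsection{A Necessary Condition}

Assume that $T_1\subseteq[1,3)$ and $T_2=[3,b_2)$ with $5\le b_2<\infty$. Let $q_j(v_j)$ be the probability that type $v_j$ ultimately consumes the good. Fix $t\in T_1$ and $d\in(0,1)$, and define
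\begin{align*}
\Delta(v_1,t)&=\int_{v_1}^t\big(q_1(y)-q_1(v_1)\big)\,dy,\qquad\quad
\Lambda(v_2)=\int_4^{v_2}\big(q_2(v_2)-q_2(y)\big)\,dy,\\
\Gamma(v_1)&=(4-d-v_1)\big(q_1(v_1)-F_2(4-d)\big)\\
&\qquad+(4+d-t)\big(q_1(v_1)-F_2(4+d)\big)-\Delta(v_1,t).
\end{align*}

\begin{lemma}\label{lemNecessary}
After any mechanism of the seller, every continuation equilibrium satisfies
\begin{equation}\label{eqNecessary}
\ee[\Gamma(v_1)^+]\le2\,\ee[\Lambda(v_2)].
\end{equation}
If Myerson's allocation violates~\eqref{eqNecessary}, then the supremum of the seller's revenue is strictly below $\Rev$.
\end{lemma}

\begin{proof}
If bidder 2 wins the first sale, he almost surely keeps the good. This is because bidder 1 will not pay more than his own value, and $v_1<v_2$.

Let $W$ be the event that bidder 1 wins the first sale. Bidder 2 is then the only player in the resale mechanism. His strategy there gives him the good with some probability $\alpha$ for some expected payment $\pi$, and he knows both numbers when he decides whether to take part. Put
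\[
m(v_1)=\ee[\one_W\alpha\mid v_1],\qquad X(v_1)=\ee[\one_W(\pi-4\alpha)\mid v_1].
\]
Let $U_j$ denote equilibrium payoffs.

\medskip\noindent\textbf{Bidder 2's incentives.} Type 4 can imitate type $v_2$, except that he refuses bidder 1's mechanism whenever $\pi>4\alpha$. Therefore
\[
U_2(4)\ge U_2(v_2)+(4-v_2)q_2(v_2)+\ee[\one_W(\pi-4\alpha)^+\mid v_2].
\]
By~\eqref{eqEnvelope}, the last term is at most $\Lambda(v_2)$. Jensen's inequality then gives
\begin{equation}\label{eqStrong}
\ee[X(v_1)^+]\le\ee[\Lambda(v_2)].
\end{equation}

\noindent\textbf{Bidder 1's incentives.} Fix $v_1$, and abbreviate $q=q_1(v_1)$, $m=m(v_1)$, and $X=X(v_1)$. For almost every $v_1$, this type wins the first sale with probability $q+m$. He expects $v_1q+4m+X$ from consumption and resale.

A type $\tau$ can imitate him, except that on winning he posts a price $p\ge\tau$. Bidder 2 accepts whenever $v_2>p$. The probability of winning and then selling is thus at least $q+m-F_2(p)$, and
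\[
U_1(\tau)\ge U_1(v_1)-(v_1q+4m+X)+\tau(q+m)+(p-\tau)\big(q+m-F_2(p)\big).
\]
By~\eqref{eqEnvelope}, $U_1(\tau)-U_1(v_1)=(\tau-v_1)q+\Delta(v_1,\tau)$. Substituting gives
\[
X+\Delta(v_1,\tau)\ge(p-4)m+(p-\tau)\big(q-F_2(p)\big).
\]
Add the instances $(\tau,p)=(v_1,4-d)$ and $(\tau,p)=(t,4+d)$. The terms in $m$ cancel, leaving $2X(v_1)\ge\Gamma(v_1)$. Together with~\eqref{eqStrong}, this proves~\eqref{eqNecessary}.

For the last statement, suppose a sequence of equilibria has revenue tending to $\Rev$. By Lemma~\ref{lemMyerson}, the expected virtual surplus also tends to $\Rev$. The largest of $0$, $\varphi_1(v_1)$, and $\varphi_2(v_2)$ is almost surely unique, so the final allocation rules converge in probability to Myerson's. The functions $q_j$ are bounded and the densities are positive on bounded intervals, so the $q_j$ converge in $L^1$ under both $F_j$ and Lebesgue measure. Both sides of~\eqref{eqNecessary} pass to the limit. Hence Myerson's allocation satisfies it.
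\end{proof}

\subsection{A Rising Density}

\begin{proof}[Proof of Theorem~\ref{thmNegative}(a)]
Let $\varepsilon=1/25$. Give bidder 1 a density proportional to $e^{-v/\varepsilon}$ on $[1+\varepsilon,3)$. His hazard rate is increasing, and
\[
\varphi_1(v)=v-\varepsilon+\varepsilon e^{-(3-v)/\varepsilon}>1.
\]
For the moment, give bidder 2 density $1/4$ on $[3,4)$ and $3/8$ on $[4,6)$. Then $\varphi_2(v)=2v-7<1$ below 4, and $\varphi_2(v)=2v-6\ge2$ from 4 on.

We evaluate~\eqref{eqNecessary} at Myerson's allocation, with $t=2+0.9\varepsilon$ and $d=\varepsilon/20$. Since $\varphi_1(t)<2$, we have $q_1=1/4$ on $[1+\varepsilon,t]$. For $v_1\le1+1.1\varepsilon$ it follows that
\[
\Gamma(v_1)=(4-d-v_1)\frac d4-(4+d-t)\frac{3d}8=\frac d8\,(3t-2v_1-4-5d)\ge\frac{\varepsilon^2}{640}.
\]
These types have probability at least $1-e^{-0.1}>0.09$. So the left side of~\eqref{eqNecessary} exceeds $2\cdot10^{-7}$.

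Below 4 we have $q_2=0$ and $\Lambda=0$. Above 4 we have $1-q_2\le\Pr[v_1>2]\le e^{-24}$, so $\Lambda\le2e^{-24}$. The right side of~\eqref{eqNecessary} is at most $4e^{-24}<10^{-9}$, and the inequality fails.

To make $f_2$ continuous, replace it on $[4-\delta,4+\delta]$ by its linear interpolation. The new density is nondecreasing, so its hazard rate is increasing. Outside that interval, $F_2$ and $\varphi_2$ are unchanged. By bounded convergence, both sides of~\eqref{eqNecessary} tend to their previous values as $\delta\to0$. So the violation persists for small $\delta$, and Lemma~\ref{lemNecessary} applies.
\end{proof}

\subsection{A Falling Hazard Rate}

\begin{proof}[Proof of Theorem~\ref{thmNegative}(b)]
Let $\varepsilon=1/1000$. Let bidder 2 be uniform on $[3,7)$, so that $\varphi_2(v)=2v-7$. For the moment, let bidder 1 have
\[
1-F_1(v)=\begin{cases}\varepsilon/(v-1)&\text{if }1+\varepsilon\le v\le2,\\ \varepsilon(3-v)&\text{if }2\le v<3.\end{cases}
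\]
His density is continuous and nonincreasing. His virtual value is 1 up to $v=2$, and $2v-3$ thereafter.

Take $t=2$ and $d=1/8$. Myerson's allocation has $q_1=1/4$ on $[1+\varepsilon,2]$. For $v_1\le3/2$,
\[
\Gamma(v_1)=\frac d4\,(2-v_1-2d)\ge\frac1{128}.
\]
These types have probability $1-2\varepsilon$, so the left side of~\eqref{eqNecessary} exceeds $0.007$. Below 4 we have $q_2=0$ and $\Lambda=0$. Above 4 we have $q_2\ge1-\varepsilon$, so $\Lambda\le3\varepsilon$. The right side is at most $0.006$, and the inequality fails.

To make $\varphi_1$ strictly increasing, multiply $1-F_1(v)$ by $e^{-\delta(v-1-\varepsilon)}$. The new density is $(f_1+\delta(1-F_1))e^{-\delta(v-1-\varepsilon)}$, which is continuous and nonincreasing. The new inverse hazard rate is $\lambda_1/(1+\delta\lambda_1)$. Away from $v=2$ its derivative is $\pm(1+\delta\lambda_1)^{-2}<1$, so bidder 1 is regular. As $\delta\to0$, his density and virtual value converge uniformly, and ties with $\varphi_2(v_2)$ have probability zero in the limit. So the violation persists for small $\delta$, and Lemma~\ref{lemNecessary} applies.
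\end{proof}

\section{Discussion}\label{secDiscussion}

\subsection{What the Construction Requires}

The auction asks little of whoever runs it. The auctioneer draws no lotteries and sends no private signals. The equilibrium also needs no threats to keep resellers in line. The bound in Lemma~\ref{lemMyerson} applies equally to an owner who can prohibit further resale, so even that power would not tempt a reseller to deviate.

More is asked of the bidders. They are indifferent among floors and must randomize with the right probabilities. We have constructed one optimal equilibrium and do not claim that it is unique. Participation is worthwhile in expectation, but a winner may pay more than his value and then fail to resell. We also rely on the rules of the game: an owner can commit to keeping an unsold good, and an owner who sells does not return as a buyer.

\subsection{Future Directions}

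Our conditions are sufficient, and neither hypothesis of Theorem~\ref{thmMain} can be deleted, but we have not characterized the profiles for which $\Rev$ is attainable. Log-concave densities that first rise and then fall are a natural next case. Neither of our counterexamples is log-concave.

When $\Rev$ is not attainable, the optimal mechanism remains unknown. Our proof of Theorem~\ref{thmNegative} establishes a gap without measuring it. How large a share of Myerson's revenue can resale destroy when the seller controls what the reseller learns?

\begin{thebibliography}{99}

\bibitem{AC} L.~M. Ausubel and P.~Cramton. Vickrey auctions with reserve pricing. \emph{Economic Theory}, 23:493--505, 2004.

\bibitem{BBM} D.~Bergemann, B.~Brooks, and S.~Morris. The limits of price discrimination. \emph{American Economic Review}, 105:921--957, 2015.

\bibitem{CP} G.~Calzolari and A.~Pavan. Monopoly with resale. \emph{RAND Journal of Economics}, 37:362--375, 2006.

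\bibitem{CS} G.~Carroll and I.~Segal. Robustly optimal auctions with unknown resale opportunities. \emph{Review of Economic Studies}, 86:1527--1555, 2019.

\bibitem{Dworczak} P.~Dworczak. Mechanism design with aftermarkets: Cutoff mechanisms. \emph{Econometrica}, 88:2629--2661, 2020.

\bibitem{GT} R.~Garratt and T.~Tr\"oger. Speculation in standard auctions with resale. \emph{Econometrica}, 74:753--769, 2006.

\bibitem{HK} I.~Hafalir and V.~Krishna. Asymmetric auctions with resale. \emph{American Economic Review}, 98:87--112, 2008.

\bibitem{Lebrun10} B.~Lebrun. First-price auctions with resale and with outcomes robust to bid disclosure. \emph{RAND Journal of Economics}, 41:165--178, 2010.

\bibitem{Lebrun12} B.~Lebrun. Optimality and the English and second-price auctions with resale. \emph{Games and Economic Behavior}, 75:731--751, 2012.

\bibitem{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73, 1981.

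\bibitem{MTnote} T.~Mylovanov and T.~Tr\"oger. A note on Zheng's conditions for implementing an optimal auction with resale. Bonn Econ Discussion Paper 29/2005, 2005.

\bibitem{MT} T.~Mylovanov and T.~Tr\"oger. Optimal auction with resale: A characterization of the conditions. \emph{Economic Theory}, 40:509--528, 2009.

\bibitem{ZW} J.~Zhang and R.~Wang. Optimal mechanism design with resale via bargaining. \emph{Journal of Economic Theory}, 148:2096--2123, 2013.

\bibitem{Zheng} C.~Z. Zheng. Optimal auction with resale. \emph{Econometrica}, 70:2197--2224, 2002.

\end{thebibliography}

\end{document}
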